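# A short proof of solvability with a loss of 3/2 derivatives under condition (ψ)

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a new proof of Lerner's theorem that a pseudodifferential operator of principal type satisfying condition (ψ) is locally solvable with a loss of 3/2 derivatives. Our multiplier interpolates linearly in time between two envelopes of a signed distance function. Near each point of phase space, each envelope is a positive multiple of the symbol up to a controlled error, and the energy estimate follows by completing a square at that point. The proof uses no Beals–Fefferman metric, no Gårding or Fefferman–Phong inequality, and no Fourier integral operator theory.

**Contents**

1. Introduction and main statement
2. The geometry of the sign condition
3. Energy estimates
4. From the semiclassical estimate to local solvability

A. Appendix: two lemmas on wave packets

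## 1. Introduction and main statement

### 1.1. Introduction

After Lewy's example [Lw] of an equation without local solutions, Nirenberg and Treves [NT] conjectured that condition (ψ) characterizes local solvability for operators of principal type. Necessity is due to Moyer and Hörmander (see [H, §26.4]). For differential operators, Beals and Fefferman [BF] proved sufficiency with a loss of one derivative. Lerner [L1] showed that pseudodifferential operators can lose more. Dencker [D1] proved the conjecture with a loss of two derivatives, which he later reduced to $3/2+\varepsilon$. The loss $3/2$ was reached by Lerner [L2]; see also [L3, L4]. Dencker has since adapted the argument to systems [D2] and to operators of subprincipal type [D3].

These proofs share four steps. One builds slowly varying metrics from the derivatives of the symbol. One compares the resulting weights at three different times. A convexity argument turns this comparison into a multiplier. Finally, a lower bound is obtained from a partition of unity, local normal forms and an inequality of Gårding type (the Fefferman–Phong inequality in [L2]).

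We replace these steps by three elementary ones.

* We enclose the signed distance $\delta$ between two envelopes of paraboloids, $\delta_-<\delta<\delta_+$, both nondecreasing in time. The only weight is the gap $\rho=\delta_+-\delta_-$. Moving linearly from $\delta_-$ to $\delta_+$ during the time $2T$ gives a multiplier with time derivative at least $\rho/2T$.
* At a fixed time and point, Taylor's formula gives a number $a>0$ such that the symbol equals $a\delta_-$ up to an error of size $\sqrt{a\rho}$. The same holds for $\delta_+$.
* After a wave packet transform, the lower bound is the inequality $az^2-\sqrt{a\rho}\,zw\ge-\rho w^2/4$. It is used at each point separately, so $a$ needs no regularity and nothing has to be patched together.

Several ideas are borrowed. The signed distance as a multiplier, and a weight that compares past and future, are Dencker's [D1]. We use the distance in the form given in [L2, §2.1], which is credited there to Hörmander. Our $\rho$ is a geometric counterpart of the weight of [D2], and (3.2.4) below is a scalar version of the multiplier estimate in §3 of that paper. The use of Wick quantization in this problem is due to Lerner. Completing a square in a factorized model, and the commutator argument that localizes the estimate, appear in [L2, §§3.2, A.4 and 4.2]. Envelopes of paraboloids are familiar from Lasry–Lions regularization [LL]. We have not seen the three steps above elsewhere. No result of [D1–D3] or [L1–L4] is used in the proof.

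### 1.2. The theorem

Let $P$ be a properly supported polyhomogeneous pseudodifferential operator of order $m$ on a smooth manifold $\mathcal M$. We assume that its principal symbol $p$ is of principal type, in the sense that
$$p(y,\eta)=0,\quad \eta\neq0\quad\Longrightarrow\quad\partial_\eta p(y,\eta)\ne0.\tag{1.2.1}$$

**Definition 1.2.1.** The symbol $p$ satisfies *condition (ψ)* if, for $z=1$ and $z=i$, the function $\operatorname{Im}(zp)$ never passes from negative to positive values along an oriented bicharacteristic of $\operatorname{Re}(zp)$.

**Theorem 1.2.2** (Lerner [L2]). *Assume (1.2.1) and condition (ψ), and let $s\in\mathbb R$. Every point of $\mathcal M$ has a neighborhood $V$ such that, for each $f\in H^s_{\rm loc}$, there is $u\in H^{s+m-3/2}_{\rm loc}$ with $Pu=f$ in $V$.*

### 1.3. Notation and classical tools

We write $\langle X\rangle=(1+|X|^2)^{1/2}$, and $A\lesssim B$ for $A\le CB$. An unmarked norm is an $L^2$ norm, and $\|\cdot\|_s$ is the $H^s$ norm. For operators, $O(\cdot)$ refers to the norm on $L^2$. Besides the basic theory of Sobolev spaces and classical pseudodifferential operators, we use three facts.

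**(C1) Semiclassical calculus** [Z, Ch. 4]. Let $\operatorname{Op}(b)=b^w(x,hD_x)$ be the Weyl quantization, with $0<h\le1$ and $D=-i\partial$. We write $b^w$ when $h=1$. If $b_1,b_2$ are bounded with all their derivatives, then $\operatorname{Op}(b_j)=O(1)$ and
$$\begin{aligned}\operatorname{Op}(b_1)\operatorname{Op}(b_2)&=\operatorname{Op}\big(b_1b_2+\tfrac h{2i}\{b_1,b_2\}\big)+O(h^2),\\ [\operatorname{Op}(b_1),\operatorname{Op}(b_2)]&=\tfrac hi\operatorname{Op}(\{b_1,b_2\})+O(h^3),\end{aligned}$$
uniformly on bounded sets of symbols. These formulas also hold if all derivatives of $b_1$ are $O(\langle\tau\rangle^{-1})$ and all derivatives of $b_2$ are $O(\langle\tau\rangle)$, where $\tau$ is one of the coordinates.

**(C2) Malgrange's theorems** [H, Theorems 7.5.5 and 7.5.6]. Let $f(\tau,z)$ be smooth and complex valued, with $f=0\ne\partial_\tau f$ at some point. Near that point, $e_0f=\tau+\lambda(z)$ for smooth functions $e_0\ne0$ and $\lambda$. Moreover, every smooth function has the form $c(z)-e_1f$ there, with $c$ and $e_1$ smooth.

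**(C3) Invariance of (ψ)** [H, Lemma 26.4.10]. Suppose that $p$ satisfies (1.2.1) and (ψ), and that $p(\gamma)=0$. Let $e$ be smooth, with $e(\gamma)\neq0$ and $d\operatorname{Re}(ep)(\gamma)\ne0$. Then, near $\gamma$, $\operatorname{Im}(ep)$ never passes from negative to positive values along an oriented bicharacteristic of $\operatorname{Re}(ep)$.

## 2. The geometry of the sign condition

### 2.1. The signed distance

For $R\ge1$, let $\mathcal S_R^k$ be the class of smooth functions $b$ on $\mathbb R^{2n}$ that vanish for $|X|\ge R$ and satisfy $|\partial^\alpha b|\le\gamma_\alpha R^{k-|\alpha|}$. In Sections 2 and 3, constants depend only on $n$ and on finitely many $\gamma_\alpha$.

Let $0<T\le1$. Let $q(t,X)$ be real and continuous on $[-T,T]\times\mathbb R^{2n}$, with $q(t,\cdot)\in\mathcal S^2_R$ uniformly in $t$, and assume
$$q(t,X)>0,\quad s>t\quad\Longrightarrow\quad q(s,X)\ge0.\tag{2.1.1}$$
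Define
$$F_+(t)=\{X: q(s,X)\ge0\text{ for all }s\ge t\},\qquad F_-(t)=\{X: q(s,X)\le0\text{ for all }s\le t\},$$
$$\delta(t,X)=\operatorname{dist}(X,F_-(t))-\operatorname{dist}(X,F_+(t)).$$

**Lemma 2.1.1.** *The function $\delta$ is nondecreasing in $t$. For fixed $t$,*
$$|\delta(X)-\delta(Y)|\le|X-Y|,\qquad|\delta(X)|=\operatorname{dist}(X,\delta^{-1}(0))\le R,\tag{2.1.2}$$
$$\pm q(X)>0\ \Longrightarrow\ \pm\delta(X)>0.\tag{2.1.3}$$

*Proof.* The set $F_+$ grows with $t$ and $F_-$ shrinks. Both are closed and contain $\{|X|\ge R\}$, and by (2.1.1) they cover $\mathbb R^{2n}$. Hence $\delta^{-1}(0)=F_+\cap F_-$, and every segment from $F_+$ to $F_-$ meets this set. This gives (2.1.2). If $\pm q(X)>0$, then $X\notin F_\mp$, which gives (2.1.3). ∎

In the rest of Section 2 we omit $t$. Dividing $q$ by a constant does not change $\delta$, so we may assume
$$|q''|\le1,\qquad|q'''|\le1/R.\tag{2.1.4}$$
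At a fixed time we use only (2.1.2)–(2.1.4). These properties are preserved by translations and by $(q,\delta)\mapsto(-q,-\delta)$. Note that $q$ vanishes wherever $\delta$ does.

### 2.2. Two envelopes

**Definition 2.2.1.** For $Z\in\mathbb R^{2n}$ and $1\le r\le R$, the *lower barrier* of center $Z$ and radius $r$ is
$$\phi_{Z,r}(X)=\frac{r^2-1-|X-Z|^2}{2r}-2\max\big(r-\delta(Z),0\big).$$
An *upper barrier* is the negative of a lower barrier for $-\delta$. Let $\delta_-$ be the supremum of the lower barriers and $\delta_+$ the infimum of the upper ones. Put
$$\rho=\delta_+-\delta_-,\qquad D=\langle\delta\rangle,\qquad\kappa=\rho/D^2.$$

At each $X$ the supremum and the infimum are attained, and we call the corresponding barriers *extremal at $X$*. Replacing $\delta$ by $-\delta$ exchanges $\delta_-$ with $-\delta_+$ and preserves $\rho$. One may think of $1/\kappa$ as the radius up to which the zero set of $\delta$ looks flat from $X$.

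**Lemma 2.2.2.**

(a) *The functions $\delta_\pm$ are $2$-Lipschitz in $X$ and nondecreasing in $t$, and $\delta_-<\delta<\delta_+$.*

(b) *Let a barrier with center $Z$ and radius $r$ be extremal at $X$, and put $d=r-|X-Z|$. Then $1+d^2\le2r\rho(X)$. If $\rho(X)\le D(X)/2$, then $1/r\le8\kappa(X)$.*

(c) *We have $|\delta_\pm|\lesssim D$ and $1/R\lesssim\kappa\lesssim1/D$. Where $|\delta|\ge2$, we have $1/4\le\delta_-/\delta\le3$.*

(d) *Let $\phi,\tilde\phi$ be lower and upper barriers extremal at $X$, with radii $r,\tilde r$. Then*
$$\rho(X+H)\le(\tilde\phi-\phi)(X+H)\le2\rho(X)+\Big(\frac1r+\frac1{\tilde r}\Big)|H|^2\le2\rho(X)\langle H\rangle^2.\tag{2.2.1}$$

*Proof.* Writing $Z=X+H$ exhibits $\delta_-$ as a supremum of $2$-Lipschitz functions of $X$, each nondecreasing in $t$. With $d=r-|X-Z|$, a direct computation gives
$$\delta(X)-\phi_{Z,r}(X)=\big(\delta(X)-\delta(Z)+|X-Z|\big)+|\delta(Z)-r|+\frac{1+d^2}{2r}.$$
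The first bracket is nonnegative, and adding $\delta(Z)-r$ to it gives $\delta(X)-d$. Therefore
$$\delta(X)-\phi_{Z,r}(X)\ge|\delta(X)-d|+\frac{1+d^2}{2r}.\tag{2.2.2}$$
This and the symmetry prove (a).

For an extremal barrier, the left side of (2.2.2) is at most $\rho(X)$. So $1+d^2\le2r\rho$, and $D\le\rho+\langle d\rangle\le\rho+\sqrt{2r\rho}$. This proves (b).

Taking $Z=X$ and $r=\max(1,\delta(X))$ gives
$$\delta_-\ge(\delta-1)/2\ \text{ where }\delta\ge1,\qquad\delta_-\ge2(\delta-1)\ \text{ where }\delta\le1.$$
With the symmetry, this proves all of (c) except $\kappa\gtrsim1/R$. That bound follows from (b) if $\rho\le D/2$, and from $D\lesssim R$ otherwise.

Finally, $g=\tilde\phi-\phi$ is a quadratic polynomial with $g\ge\rho>0$, and
$$g(X+H)+g(X-H)=2\rho(X)+(1/r+1/\tilde r)|H|^2.$$
By (2.2.2) and its upper analogue, $1/r+1/\tilde r\le2\rho(X)$. This proves (d). ∎

### 2.3. Flatness

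For the rest of Section 2 we fix a point $X$. When written without an argument, $\rho$, $D$ and $\kappa$ are evaluated at $X$.

**Lemma 2.3.1.** *There is a unit vector $e$ such that, for all $H$,*
$$|\delta_-(X+H)-\delta_-(X)-e\cdot H|\lesssim\kappa\,(D|H|+|H|^2),\tag{2.3.1}$$
$$|\delta(X+H)-\delta(X)-e\cdot H|\lesssim\kappa\,(D^2+|H|^2).\tag{2.3.2}$$

*Proof.* If $\rho\ge D/24$, then $\kappa D\ge1/24$ and any $e$ works, since $\delta$ and $\delta_-$ are Lipschitz.

Suppose $\rho<D/24$, and let $\phi=\phi_{Z,r}$ and $\tilde\phi$ be extremal at $X$. Lemma 2.2.2(b) and (d) give
$$0\le(\delta_--\phi)(X+H)\le(\tilde\phi-\phi)(X+H)\le2\rho+16\kappa|H|^2.\tag{2.3.3}$$
For $|H|\le D/2$ we thus have $\rho(X+H)\le6\rho$ and $D(X+H)\ge D/2$. Hence $\rho(X+H)\le D(X+H)/2$ and $\kappa(X+H)\le24\kappa$. By Lemma 2.2.2(b), on this ball $\delta_-$ is the supremum of those lower barriers whose radius is at least $1/(192\kappa)$. It follows that
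$$H\mapsto(\delta_--\phi)(X+H)+96\kappa|H|^2$$
is convex for $|H|\le D/2$. This function vanishes at $0$ and is at most $30\rho$, so it is at most $60\kappa D|H|$. Using (2.3.3) for $|H|\ge D/2$, we obtain for all $H$
$$0\le(\delta_--\phi)(X+H)\lesssim\kappa(D|H|+|H|^2).$$

The Hessian of $\phi$ is $O(\kappa)$. Its gradient at $X$ has length $1-d/r$, and $|d|/r\le\sqrt{2\rho/r}\le4\kappa D<1$. Let $e$ be the direction of this gradient. Then (2.3.1) follows. Since $\phi\le\delta\le\tilde\phi$, (2.3.2) follows from (2.3.3). ∎

### 2.4. Comparison with the symbol

**Lemma 2.4.1.** *There is a number $b$ with $\rho\le b\lesssim1/\kappa$ such that, with $\sigma=\sqrt{b\kappa}$,*
$$\sup_{|Y-X|\le D}|q''(Y)|\lesssim\sigma,\qquad|q'(X)-be|\lesssim D\sigma,\qquad|q(X)-b\delta_-(X)|\lesssim D^2\sigma.\tag{2.4.1}$$

*Proof.* Put the origin at a zero of $\delta$ nearest to $X$. Then $q(0)=0$ and $1+|X|^2=D^2$. Let $v=q'(0)$ and $b=|v|+\rho$.

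*The size of $v$.* We have $q(Y)\ge v\cdot Y-|Y|^2/2>0$ on the open ball with center $v$ and radius $|v|$. Hence $\delta(v)\ge|v|$, and in particular $|v|\le R$. Likewise $\delta(-v)\le-|v|$. If $|v|\ge1$, the barriers of radius $|v|$ centered at $\pm v$ give
$$\delta_-(X)\ge\frac{2v\cdot X-D^2}{2|v|},\qquad\delta_+(X)\le\frac{2v\cdot X+D^2}{2|v|},$$
so that $\kappa|v|\le1$. Since also $\kappa\le\kappa D\lesssim1$, we get $b\kappa\lesssim1$ in all cases. Thus
$$1/R\lesssim\kappa\le\kappa D\le\sigma\lesssim1.$$

*The odd part of $q$ controls its even part.* By (2.3.2) and $\delta(0)=0$,
$$|\delta(Y)-e\cdot Y|\lesssim\kappa(D^2+|Y|^2).\tag{2.4.2}$$
Let $|Y|=s\ge D$ and $e\cdot Y\ge0$. If $q(Y)<0$, then $\delta(Y)<0$, so $q$ has a zero within distance $|\delta(Y)|\le\min(s,C\kappa s^2)$ of $Y$. On the ball of radius $2s$ about $0$ we have $|q'|\le|v|+2s$. Therefore, whatever the sign of $q(Y)$,
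$$q(Y)\ge-C\kappa s^2(|v|+s),\qquad\text{and symmetrically}\qquad q(-Y)\le C\kappa s^2(|v|+s).$$
Now $q(\pm Y)=\pm v\cdot Y+\frac12q''(0)Y^2+O(\kappa s^3)$, so
$$\tfrac12|q''(0)Y^2|\le v\cdot Y+C\kappa s^2(|v|+s)\qquad(|Y|=s\ge D,\ e\cdot Y\ge0).\tag{2.4.3}$$

*Two choices of $s$.* First take $s=\sqrt{b/\kappa}\ge D$. The left side of (2.4.3) is even in $Y$, so
$$|q''(0)|\lesssim b/s+\kappa b+\kappa s\lesssim\sigma.$$
By (2.1.4), $|q''|\lesssim\sigma$ on $\{|Y|\le2D\}$. This gives the first estimate in (2.4.1).

Next let $w=|v|e-v$. If $w\ne0$, take $Y=Dw/|w|$. Then $e\cdot Y\ge0$ and $v\cdot Y=-D|w|/2$, so (2.4.3) gives $|w|\lesssim\kappa D(|v|+D)$. Hence
$$|v-be|\lesssim\kappa Db+\rho\lesssim D\sigma.$$
Taylor's formula at $0$ now gives $|q'(X)-be|\lesssim D\sigma$ and $|q(X)-b\,e\cdot X|\lesssim D^2\sigma$. Finally, $|e\cdot X-\delta_-(X)|\lesssim\rho$ by (2.4.2), and $b\rho=D^2\sigma^2\lesssim D^2\sigma$. ∎

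**Proposition 2.4.2.** *There is a number $a$ with $\kappa\le a\lesssim1/\kappa$ such that*
$$|q(X)-a\delta_-(X)|+|q'(X)-ae|+|q''(X)|\lesssim\sqrt{a\rho}.\tag{2.4.4}$$

*Proof.* Note that $D\sigma=\sqrt{b\rho}$. If $|\delta(X)|\le2$, then $D\lesssim1$ and $a=b$ works.

Suppose $|\delta(X)|>2$. Then $|\delta_-(X)|$ is comparable to $D$, and $a_0=q(X)/\delta_-(X)\ge0$, by Lemma 2.2.2(c) and (2.1.3). By (2.4.1), $|a_0-b|\lesssim\sqrt{b\rho}$. Hence $a_0\lesssim b\lesssim a_0+\rho$.

Take $a=a_0+\kappa$. Then $a\kappa\lesssim1$, and
$$|q(X)-a\delta_-(X)|\lesssim\kappa D\le\sqrt{a\rho},\qquad|q''(X)|^2\lesssim(a_0+\rho)\kappa\le a\rho.$$
It remains to estimate $q'(X)-ae$. If $a_0\ge\rho$, then $b\lesssim a$, and the estimate follows from (2.4.1) and $|a-b|\lesssim\sqrt{b\rho}$.

If $a_0<\rho$, we use the argument of Glaeser's inequality [G]. Here $a\le2\rho$ and $\sigma\lesssim\rho/D$. Since $q$ does not change sign on the ball with center $X$ and radius $|\delta(X)|$, Taylor's formula gives
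$$|q'(X)|\lesssim\frac{|q(X)|}s+s\sigma\lesssim\frac{aD}s+\frac{s\rho}D,\qquad0<s\le|\delta(X)|.$$
The choice $s=|\delta(X)|\sqrt{a/(2\rho)}$ gives $|q'(X)|\lesssim\sqrt{a\rho}$. Also $|ae|=a\lesssim\sqrt{a\rho}$. ∎

## 3. Energy estimates

### 3.1. The stationary estimate

For $Y=(y,\eta)\in\mathbb R^{2n}$, let
$$\varphi_Y(x)=(2\pi)^{-n/2}\pi^{-n/4}e^{i\eta\cdot(x-y/2)-|x-y|^2/2},\qquad Wu(Y)=\langle u,\varphi_Y\rangle.$$
The map $W:L^2(\mathbb R^n)\to L^2(\mathbb R^{2n})$ is an isometry. For bounded $\mu$, the Wick quantization is
$$\mu^{\rm Wick}=W^*\mu W=(\mu*G)^w,\qquad G(X)=\pi^{-n}e^{-|X|^2}.$$

Put $K(X)=\langle X\rangle^{-2n-2}$. By (2.2.1), $\rho(X)^{1/2}\le\sqrt2\,\langle X-Y\rangle\rho(Y)^{1/2}$. Since $\langle\cdot\rangle K$ is integrable, Young's inequality gives
$$\int\rho\,(K*|U|)^2\,dX\lesssim\int\rho\,|U|^2\,dX.\tag{3.1.1}$$

**Proposition 3.1.1.** *Fix $t$. Let $g$ be a function with $1\lesssim g\lesssim1$ and $|g'|\lesssim1/R$. Then, for $u\in L^2(\mathbb R^n)$,*
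$$\operatorname{Re}\big\langle q^wu,(g\delta_\pm)^{\rm Wick}u\big\rangle\ge-C\int\rho\,|Wu|^2\,dX.$$

*Proof.* By symmetry it suffices to treat $\delta_-$, and by homogeneity we may assume (2.1.4). Fix $X$, take $e$ and $a$ from Section 2, and let $\ell(Y)=\delta_-(X)+e\cdot(Y-X)$. Since $\ell*G=\ell$,
$$f:=q-\frac a{g(X)}(g\delta_-)*G=(q-a\ell)-a\Big(\frac{g\delta_-}{g(X)}-\ell\Big)*G.$$

By (2.4.4), the derivatives of $q-a\ell$ of order at most $2$ are $O(\sqrt{a\rho(X)})$ at $X$. Its higher derivatives are $O(1/R)$ everywhere, and $1/R\lesssim\kappa(X)\le\sqrt{a\rho(X)}$.

By (2.3.1) and Lemma 2.2.2(c), the function in the last bracket is $O(\kappa(X)D(X)\langle X-Y\rangle^2)$ at $Y$. The same then holds for each derivative of its convolution with $G$. Moreover $a\kappa D=\sqrt{a\kappa}\sqrt{a\rho}\lesssim\sqrt{a\rho}$ at $X$. Altogether,
$$|\partial^\alpha f(Y)|\le C_\alpha\sqrt{a\rho(X)}\,\langle X-Y\rangle^3.$$

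Let $U=Wu$, $U_1=W(q^wu)$ and $U_2=W((g\delta_-)^{\rm Wick}u)$, and put $a'=a/g(X)$. Lemma A.1 applied to $f$ gives, at the point $X$,
$$|U_1-a'U_2|\le C\sqrt{a'\rho}\;K*|U|.$$
Consequently, at $X$,
$$\operatorname{Re}(U_1\overline{U_2})\ge a'|U_2|^2-C\sqrt{a'\rho}\,|U_2|\,(K*|U|)\ge-\frac{C^2}4\rho\,(K*|U|)^2.$$
The two outer members do not involve $a$, and $X$ was arbitrary. Integrate in $X$ and use (3.1.1). ∎

### 3.2. The multiplier

Let $c(t,X)$ be complex valued and continuous, with $c(t,\cdot)\in\mathcal S^0_R$ uniformly in $t$. Put
$$L=\partial_t-q^w-c^w.$$
Norms and inner products now include integration in $t$.

**Theorem 3.2.1.** *Let $\chi\in\mathcal S_R^0$ be real and independent of $t$. There are $T_0>0$ and $C$, independent of $R$ and $T$, such that if $T\le T_0$, then*
$$\|\chi^wu\|\le C\big(TR\,\|\chi^wLu\|+T^{1/2}\|u\|\big),\qquad u\in C^1_c\big((-T,T);L^2(\mathbb R^n)\big).\tag{3.2.1}$$

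*Proof.* With $\theta(t)=(t+T)/2T$, define
$$\mu=(1-\theta)\delta_-+\theta\delta_+,\qquad g=\exp\Big(-2\int_0^t\operatorname{Re}c(s,X)\,ds\Big),\qquad M(t)=(g\mu)^{\rm Wick}.$$
These functions are Borel, because $\delta_\pm$ are monotone in $t$ and continuous in $X$. The monotonicity also gives
$$\partial_t\mu\ge\rho/2T\tag{3.2.2}$$
in the sense of distributions, for every $X$.

*Step 1: the energy inequality.* Let $w\in C^1_c((-T,T);L^2)$, $U=Ww$ and $E=\iint\rho|U|^2\,dX\,dt$. Lemma A.1 applied to $c-c(t,X)$ gives
$$|W(c^ww)-cU|\lesssim R^{-1}K*|U|.$$
We have $|\mu|/R\lesssim D^2/R\lesssim\rho$. So (3.1.1) and the choice of $g$ yield
$$-2\operatorname{Re}\langle\partial_tw-c^ww,Mw\rangle=-\iint\mu\,\partial_t\big(g|U|^2\big)\,dX\,dt+O(E).\tag{3.2.3}$$
By (3.2.2), the first term on the right is at least $c_0E/T$, with $c_0>0$ fixed. Proposition 3.1.1 gives $\operatorname{Re}\langle q^ww,Mw\rangle\ge-CE$. Also
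$$\|Mw\|^2+\|w\|^2\lesssim\iint D^2|U|^2\lesssim RE.$$
For $T$ small, we conclude that
$$\|Mw\|^2+\|w\|^2\le-CTR\,\operatorname{Re}\langle Lw,Mw\rangle.\tag{3.2.4}$$

*Step 2: localization.* Take $w=\chi^wu$. The operator $B=\{q,\chi\}^w$ is selfadjoint and its symbol lies in $\mathcal S_R^0$. After a dilation, (C1) with $h=R^{-2}$ gives
$$Lw=\chi^wLu+iBu+O(R^{-2})u,\qquad[\chi^w,B]=O(R^{-2}).$$
The function $g\mu$ is $O(R)$ and uniformly Lipschitz in $X$. Hence $M=O(R)$, and by Lemma A.2 both $[\chi^w,M]$ and $[M,B]$ are $O(1/R)$. It follows that
$$\chi^wMB-BM\chi^w=[\chi^w,M]B+M[\chi^w,B]+[M,B]\chi^w=O(1/R).$$
Since $2\operatorname{Re}\langle iBu,Mw\rangle=i\langle(\chi^wMB-BM\chi^w)u,u\rangle$, inequality (3.2.4) becomes
$$\|Mw\|^2+\|w\|^2\le CTR\,\|\chi^wLu\|\,\|Mw\|+CT\|u\|^2.$$
Absorbing $\|Mw\|$ proves (3.2.1). ∎

**Corollary 3.2.2.** *Let $q,c\in C_c^\infty([-T_1,T_1]\times\mathbb R^{2n})$, with $q$ real and satisfying (2.1.1). Let $\chi\in C_c^\infty(\mathbb R^{2n})$ be real, and put $L_h=hD_t+i\operatorname{Op}(q)+h\operatorname{Op}(c)$. For small $T$, all $0<h\le1$ and all $u\in C^1_c((-T,T);L^2)$,*
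$$\|\operatorname{Op}(\chi)u\|\le C\big(h^{-3/2}\|\operatorname{Op}(\chi)L_hu\|+T^{1/2}\|u\|\big),$$
*where $C$ is independent of $h$ and $T$.*

*Proof.* A unitary dilation turns $\operatorname{Op}(b)$ into $b(\sqrt h\,\cdot)^w$. It turns $ih^{-1}L_h$ into an operator $L$ as above, with $R$ a fixed multiple of $h^{-1/2}$. ∎

## 4. From the semiclassical estimate to local solvability

We use coordinates $y\in\mathbb R^N$, $N=n+1$, centered at the given point of $\mathcal M$. We write $B_r=\{|y|<r\}$.

### 4.1. A microlocal estimate

**Proposition 4.1.1.** *Let $\gamma=(0,\eta_0)$ with $\eta_0\ne0$. Let $A_h=\operatorname{Op}(p_0+hp_1)+O(h^2)$, where $p_0,p_1\in C_c^\infty(\mathbb R^{2N})$ and $p_0=\bar p$ near $\gamma$. There are $\Phi\in C_c^\infty(\mathbb R^{2N})$ with $\Phi(\gamma)\ne0$ and a constant $C$ with the following property. For every $\varepsilon>0$, if $r$ and then $h$ are small enough,*
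$$\|\operatorname{Op}(\Phi)w\|\le Ch^{-3/2}\|A_hw\|+\varepsilon\|w\|,\qquad w\in C_c^\infty(B_r).\tag{4.1.1}$$

*Proof.* If $f\in C_c^\infty$ is supported where $p_0\ne0$, then (C1) gives
$$\operatorname{Op}(f)=\operatorname{Op}(f/p_0)A_h+O(h).\tag{4.1.2}$$
This settles the case $p(\gamma)\neq0$. Suppose $p(\gamma)=0$, which forces $n\ge1$ by (1.2.1) and homogeneity. Label the coordinates as $y=(t,x)$, $\eta=(\tau,\xi)$, so that $\partial_\tau p(\gamma)\ne0$. Write $X=(x,\xi)$, and let $\tau_0,X_0$ be the values of $\tau,X$ at $\gamma$.

*Step 1: normal form.* By (C2), in a neighborhood $\Omega$ of $\gamma$,
$$e_0p_0=\tau+a(t,X)+ib(t,X),\qquad e_0p_1+\tfrac1{2i}\{e_0,p_0\}=c(t,X)-e_1p_0,$$
with $e_0\ne0$ and $a,b$ real. After shrinking $\Omega$, we may take $e_0,e_1,a,b,c$ to be compactly supported in their respective variables. Put $\mathcal L=hD_t+\operatorname{Op}(a+ib+hc)$. By (C1),
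$$\mathcal L=\operatorname{Op}(e_0+he_1)A_h+\operatorname{Op}(f_0+hf_1)+O(h^2),\qquad f_0=f_1=0\text{ in }\Omega.\tag{4.1.3}$$

Let $\Xi_t$ be the Hamilton flow of $a(t,\cdot)$ on $\mathbb R^{2n}$, with $\Xi_0=\mathrm{Id}$. Apply (C3) to $\bar e_0p=\tau+a-ib$. It shows that $b(t,\Xi_tX)$ satisfies (2.1.1) for $|t|\le T_1$ and $X$ in a neighborhood $\mathcal V$ of $X_0$, provided $T_1$ and $\mathcal V$ are small.

*Step 2: cutoffs.* Choose $\omega\in C_c^\infty(\mathbb R)$ with small support, equal to $1$ near $\tau_0$. Then choose a real $\chi\in C_c^\infty(\mathcal V)$ with $\chi(X_0)=1$, and $\theta_0\in C_c^\infty(\mathbb R)$ equal to $1$ near $0$. Put
$$k(t,X)=\theta_0(t)\chi(\Xi_t^{-1}X),\qquad\Phi=k(t,X)\,\omega(\tau).$$
Since $a(0,X_0)=-\tau_0$, we can take the supports so small that $\operatorname{supp}\Phi\subset\Omega$ and $\tau+a\ne0$ on $\operatorname{supp}(k\omega')$. We claim that
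$$\|\operatorname{Op}(k)\mathcal L\,\omega(hD_t)w\|\lesssim\|A_hw\|+h^2\|w\|.\tag{4.1.4}$$
For $\operatorname{Op}(k)\omega(hD_t)\mathcal L$ this bound follows from (4.1.3) and (C1). The remaining term is
$$\operatorname{Op}(k)[\mathcal L,\omega(hD_t)]=\tfrac hi\operatorname{Op}\big(k\{a+ib,\omega\}\big)+O(h^2).$$
Its symbol is supported where $p_0\ne0$, so (4.1.2) applies. This proves (4.1.4).

*Step 3: removing $a$.* The operator $\operatorname{Op}(a(t,\cdot))$ is bounded and selfadjoint on $L^2(\mathbb R^n)$. Hence the equation $hD_t\mathcal U+\operatorname{Op}(a)\mathcal U=0$, $\mathcal U(0)=I$, has a unitary solution. For $f$ in a bounded subset of $C_c^\infty(\mathbb R^{2n})$ and $|t|\le T_1$, we have Egorov's formula
$$\mathcal U(t)^{-1}\operatorname{Op}(f)\,\mathcal U(t)=\operatorname{Op}(f\circ\Xi_t)+O(h^2).$$
Indeed, $f_s=f\circ\Xi_t\circ\Xi_s^{-1}$ satisfies $\partial_sf_s+\{a,f_s\}=0$. By (C1), the derivative in $s$ of $\mathcal U(s)^{-1}\operatorname{Op}(f_s)\mathcal U(s)$ is therefore $O(h^2)$.

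Take $0\le\tilde\chi\in C_c^\infty(\mathcal V)$ equal to $1$ near $\operatorname{supp}\chi$. Let $L_h$ be the operator of Corollary 3.2.2 with symbols $\tilde\chi(X)b(t,\Xi_tX)$ and $c(t,\Xi_tX)$. For small $|t|$,
$$\mathcal U^{-1}\operatorname{Op}(k)\,\mathcal U=\operatorname{Op}(\chi)+O(h^2),\qquad\operatorname{Op}(\chi)\big(\mathcal U^{-1}\mathcal L\,\mathcal U-L_h\big)=O(h^2).\tag{4.1.5}$$

*Step 4: conclusion.* Let $T$ be small and $r\le T/2$. Take $\theta_1\in C_c^\infty((-T,T);[0,1])$ equal to $1$ near $[-T/2,T/2]$, and put $w_1=\theta_1(t)\omega(hD_t)w$. The kernel of $\omega(hD_t)$ decays rapidly at the scale $h$ away from the diagonal. So, when $h$ is small in terms of $T$,
$$\|w_1-\omega(hD_t)w\|+\|\mathcal Lw_1-\theta_1\mathcal L\,\omega(hD_t)w\|\le h^2\|w\|.$$
In particular $\|\mathcal Lw_1\|\lesssim\|w\|$. Apply Corollary 3.2.2 to $u=\mathcal U^{-1}w_1$. With (4.1.5), it gives
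$$\|\operatorname{Op}(k)w_1\|\lesssim h^{-3/2}\|\operatorname{Op}(k)\mathcal Lw_1\|+(T^{1/2}+h^{1/2})\|w\|.$$
Now use (4.1.4) and $\operatorname{Op}(k)\omega(hD_t)=\operatorname{Op}(\Phi)+O(h)$. We obtain
$$\|\operatorname{Op}(\Phi)w\|\lesssim h^{-3/2}\|A_hw\|+(T^{1/2}+h^{1/2})\|w\|,$$
with $\Phi$ and the constant independent of $T$. This proves (4.1.1). ∎

### 4.2. Summation over frequencies

Let $\zeta$ be a real cutoff supported in the coordinate patch and equal to $1$ near $0$. Regard $P_0=\zeta P\zeta$ as an operator on $\mathbb R^N$, and put $A=P_0^*$.

**Lemma 4.2.1.** *For every $s\in\mathbb R$ there are $r>0$ and $C$ such that*
$$\|v\|_{-s}\le C\big(\|Av\|_{3/2-m-s}+\|v\|_{-s-1}\big),\qquad v\in C_c^\infty(B_r).\tag{4.2.1}$$

*Proof.* Choose real $\beta_0,\beta_1,\beta_2\in C_c^\infty(\mathbb R^N\setminus0)$, with $\beta_0=1$ on $\{1/2\le|\eta|\le2\}$ and $\beta_{j+1}=1$ near $\operatorname{supp}\beta_j$. Since $P$ is polyhomogeneous,
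$$A_h=h^m\beta_1(hD_y)A$$
has the form required in Proposition 4.1.1, with $p_0=\zeta^2\beta_1\bar p$.

Finitely many of the sets $\{\Phi_j\ne0\}$ given by that proposition cover $\{0\}\times\operatorname{supp}\beta_0$. So there are a cutoff $\zeta_0(y)$, equal to $1$ near $0$, and $f_j\in C_c^\infty$ with $\zeta_0\beta_0=\sum f_j\Phi_j$. Then $\beta_0(hD_y)\zeta_0=\sum\operatorname{Op}(f_j)\operatorname{Op}(\Phi_j)+O(h)$. Hence for every $\varepsilon>0$, if $r$ and then $h$ are small,
$$\|\beta_0(hD_y)w\|\le Ch^{-3/2}\|A_hw\|+\varepsilon\|w\|,\qquad w\in C_c^\infty(B_{2r}),$$
with $C$ independent of $\varepsilon$.

For $v\in C_c^\infty(B_r)$, take $w=\zeta_1\beta_2(hD_y)v$, where $\zeta_1\in C_c^\infty(B_{2r})$ equals $1$ near $\overline{B_r}$. By disjointness of supports, both $w-\beta_2(hD_y)v$ and $A_h(1-\beta_2(hD_y))v$ have $L^2$ norm $O(h^\infty)\|v\|_{-s-1}$. Thus
$$\|\beta_0(hD_y)v\|\le Ch^{m-3/2}\|\beta_1(hD_y)Av\|+\varepsilon\|\beta_2(hD_y)v\|+C_\varepsilon h^{1-s}\|v\|_{-s-1}.$$
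After enlarging $C_\varepsilon$, this holds for all $h\le1$. Multiply by $h^s$, square, and sum over $h=2^{-j}$, $j\ge0$. The result is
$$\|v\|_{-s}\le C\|Av\|_{3/2-m-s}+C\varepsilon\|v\|_{-s}+C'_\varepsilon\|v\|_{-s-1}.$$
Now fix $\varepsilon$ with $C\varepsilon\le1/2$. ∎

### 4.3. Proof of Theorem 1.2.2

We claim that, for some $r>0$ and $C$,
$$\|v\|_{-s}\le C\|Av\|_{3/2-m-s},\qquad v\in C_c^\infty(B_r).\tag{4.3.1}$$
Otherwise there are $v_j\in C_c^\infty(B_{1/j})$ with $\|v_j\|_{-s}=1$ and $\|Av_j\|_{3/2-m-s}\to0$. By Rellich's theorem, a subsequence converges in $H^{-s-1}$ to some $v$. By (4.2.1), $v\ne0$. Moreover $Av=0$ and $v$ is supported at the origin.

So $\hat v$ is a polynomial. Let $\pi\neq0$ be its homogeneous part of highest degree. We have $\langle v,P_0e^{iy\cdot\eta}\rangle=0$ for all $\eta$, and the leading term as $|\eta|\to\infty$ gives $\overline{p(0,\eta)}\,\pi(\eta)=0$. Since $\pi\ne0$ on a dense set, $p(0,\cdot)$ vanishes identically. This contradicts (1.2.1) and proves (4.3.1).

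Shrink $r$ so that $\zeta=1$ near $\overline{B_r}$, and let $V=B_r$. Given $f\in H^s_{\rm loc}$, (4.3.1) shows that the linear form
$$Av\mapsto\langle v,\zeta f\rangle,\qquad v\in C_c^\infty(V),$$
is well defined and bounded for the $H^{3/2-m-s}$ norm. The Hahn–Banach theorem gives $u_0\in H^{s+m-3/2}(\mathbb R^N)$ with $P_0u_0=f$ in $V$. Then $u=\zeta u_0$ belongs to $H^{s+m-3/2}_{\rm loc}$ and solves $Pu=f$ in $V$. ∎

## A. Appendix: two lemmas on wave packets

Both lemmas are standard in kind. We include the proofs.

**Lemma A.1.** *Let $f$ be bounded with all its derivatives on $\mathbb R^{2n}$. Suppose that, for some $X$ and $\varepsilon>0$, we have $|\partial^\alpha f(Y)|\le\varepsilon\langle X-Y\rangle^3$ for all $Y$ and all $|\alpha|\le2n+5$. Then*
$$|W(f^wu)(X)|\le C_n\,\varepsilon\,(K*|Wu|)(X),\qquad u\in L^2(\mathbb R^n).$$

*Proof.* Let $[(x,\xi),(y,\eta)]=\xi\cdot y-\eta\cdot x$. A Gaussian integration gives
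$$|\langle f^w\varphi_Y,\varphi_X\rangle|=c_n\Big|\int f(Z)\,e^{-|Z-(X+Y)/2|^2}e^{i[Z,X-Y]}\,dZ\Big|.$$
Without integration by parts, this is $O(\varepsilon\langle X-Y\rangle^3)$. When $|X-Y|\ge1$, each integration by parts gains a factor $|X-Y|^{-1}$. After $2n+5$ of them we get the bound $C_n\varepsilon K(X-Y)$. Since $W^*W=I$,
$$W(f^wu)(X)=\int\langle f^w\varphi_Y,\varphi_X\rangle\,Wu(Y)\,dY,$$
and the lemma follows. ∎

**Lemma A.2.** *If $\mu$ is bounded and $\Lambda$-Lipschitz and $b\in\mathcal S_R^0$, then $\|[\mu^{\rm Wick},b^w]\|\lesssim\Lambda/R$.*

*Proof.* For $\Theta\in\mathbb R^{2n}$, let $S_\Theta=e^{i\Theta\cdot(x,D_x)}$. Conjugation by this unitary operator translates Wick symbols by a vector of length $|\Theta|$. Since $\|\nu^{\rm Wick}\|\le\sup|\nu|$ for every bounded $\nu$, we get $\|[\mu^{\rm Wick},S_\Theta]\|\le\Lambda|\Theta|$. Now
$$b^w=(2\pi)^{-2n}\int\hat b(\Theta)S_\Theta\,d\Theta,$$
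and $\int|\Theta|\,|\hat b(\Theta)|\,d\Theta\lesssim1/R$ by scaling. ∎
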